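\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}

\title[A short proof of polysymplectic reduction]
{A short proof of the reduction theorem for polysymplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The purpose of this note is to give a short, self-contained proof of the
Marsden-Weinstein reduction theorem for polysymplectic manifolds of Marrero,
Rom\'an-Roy, Salgado and Vilari\~no. Nondegeneracy of the reduced structure is
obtained by applying the linear Lagrange multiplier rule once to each component
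of the momentum map. No auxiliary symplectic spaces or orthogonal complements
are needed. The multipliers also explain the two technical hypotheses of the
theorem and, as an application, give the reduction of cotangent bundles of
$k^1$-covelocities in a few lines.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The symmetries of a Hamiltonian system can be used to lower the dimension of its
phase space. In symplectic geometry this is done by the theorem of Marsden and
Weinstein \cite{MW} and Meyer \cite{Me}: one restricts to a regular level set of
the momentum map and divides by the isotropy group, and the result is again
symplectic.

G\"unther \cite{Gu} introduced polysymplectic manifolds as phase spaces for
classical field theories and proposed a similar theorem for them (see also
\cite{MRS}). Marrero, Rom\'an-Roy, Salgado and Vilari\~no showed that his
statement is false, because the reduced forms may have a common kernel. They
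proved that it becomes true under two additional conditions
\cite[Theorem 3.17]{MRSV}. Their theorem has since been applied to cotangent
bundle and Routh reduction \cite{CDGM}, and extended to polycosymplectic
\cite{LRVZ} and $k$-contact manifolds \cite{LRVZ2}. Necessary and sufficient
criteria for nondegeneracy were formulated by Mart\'{\i}nez Alba \cite{Ma} and
Blacker \cite{Bl}. The relation between the two conditions was studied by
Garc\'{\i}a-Tora\~no Andr\'es and Mestdag \cite{GM} and by Colombo, de Lucas,
Rivas and Zawora \cite{CLRZ}.

Our objective is to prove the theorem of \cite{MRSV}, with the same hypotheses
and conclusion, in a more direct way. The idea is the following. Let $v$ be a
null vector of the form $\omega^A$ restricted to the level set. The first
condition implies that the covector $\imath_v\omega^A$ vanishes on the kernel of
the differential of the $A$-th component of the momentum map. It therefore has a
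Lagrange multiplier. This multiplier is an element of the Lie algebra, and its
infinitesimal generator equals $v$ modulo $\ker\omega^A$. If this happens for all
$A$, the second condition makes $v$ tangent to the orbit of the isotropy group.

Section \ref{sec:known} fixes the notation and describes the earlier arguments.
Section \ref{sec:red} contains the proof, which occupies Subsection
\ref{sec:proof}, followed by an interpretation of the two conditions and some
examples.

All manifolds and maps are $C^\infty$, and all manifolds and vector spaces are
real and finite-dimensional. The indices $A,B$ run from $1$ to $k$, and sums are
always written explicitly.

\section{Comments on the known proofs of polysymplectic reduction}
\label{sec:known}

We first collect the definitions and the elementary facts on which our proof
rests. Then we state the two conditions of \cite{MRSV} and recall how they have
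been used.

\subsection{Polysymplectic Hamiltonian $G$-spaces}\label{sec:defs}

Let $G$ be a Lie group with Lie algebra $\g$. When $G$ acts on a manifold $N$, we
write $\xi_N$ for the infinitesimal generator of $\xi\in\g$. The coadjoint action
on $\g^*$ is $Coad_g\nu=\nu\circ Ad_{g^{-1}}$.

\begin{definition}
Closed $2$-forms $\omega^1,\dots,\omega^k$ on a manifold $M$ form a
{\rm polysymplectic structure} if $\bigcap_A\ker\omega^A_x=\{0\}$ for all
$x\in M$.

A {\rm polysymplectic Hamiltonian $G$-space}
$(M,\omega^1,\dots,\omega^k;\Phi,J)$ consists of such a structure, an action
$\Phi$ of $G$ on $M$ and a map $J=(J^1,\dots,J^k)\colon M\to(\g^*)^k$, the
{\rm momentum map}, such that $\Phi_g^*\omega^A=\omega^A$ and
$J^A\circ\Phi_g=Coad_g\circ J^A$ for all $g\in G$, and
\begin{equation}\label{mom}
\omega^A_x(\xi_M(x),w)=\langle T_xJ^A(w),\xi\rangle,
\qquad x\in M,\ w\in T_xM,\ \xi\in\g .
\end{equation}
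\end{definition}

We take for granted three textbook facts (see \cite{AM,Lee}), none of which
involves differential forms.
\begin{itemize}
\item The preimage of a regular value of a map $f$ is an embedded submanifold,
with tangent spaces $\ker T_xf$.
\item For an action of a Lie group $H$ on $N$, the tangent space $T_x(H\cdot x)$
to an orbit is $\{\xi_N(x)\mid\xi\in\mathfrak h\}$. The isotropy group of $x$ is
a closed Lie subgroup with Lie algebra $\{\xi\in\mathfrak h\mid\xi_N(x)=0\}$.
\item If the action is free and proper, $N/H$ has a unique manifold structure for
which the projection $\pi$ is a submersion. In particular, $\pi$ has smooth local
sections and $\ker T_x\pi=T_x(H\cdot x)$.
\end{itemize}

Fix a regular value $\mu=(\mu_1,\dots,\mu_k)$ of $J$. Let $G_{\mu_A}$ be the
coadjoint isotropy group of $\mu_A$, with Lie algebra $\g_{\mu_A}$, and let
$G_\mu=\bigcap_AG_{\mu_A}$, with Lie algebra $\g_\mu=\bigcap_A\g_{\mu_A}$. The
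submanifold $\cS=J^{-1}(\mu)$ is $G_\mu$-invariant, and we denote its inclusion
by $i\colon\cS\to M$.

Let $x\in\cS$. Since $T_x\cS=\bigcap_A\ker T_xJ^A$, equation \eqref{mom} gives
\begin{equation}\label{orth}
\omega^A_x(\xi_M(x),w)=0,\qquad \xi\in\g,\ w\in T_x\cS .
\end{equation}
Differentiating $J^A(\Phi_{\exp t\xi}(x))=Coad_{\exp t\xi}\,\mu_A$ at $t=0$ gives
$T_xJ^A(\xi_M(x))=\xi_{\g^*}(\mu_A)$, so
\begin{equation}\label{iso}
T_xJ^A(\xi_M(x))=0\iff\xi\in\g_{\mu_A}.
\end{equation}

\subsection{The two conditions: earlier arguments}\label{sec:earlier}

The conditions imposed in \cite{MRSV} at each $x\in\cS$ are
\begin{align}
\ker T_xJ^A&=T_x\cS+\ker\omega^A_x+T_x(G_{\mu_A}\cdot x)
\quad\text{for every }A,\tag{C1}\label{C1}\\
T_x(G_\mu\cdot x)&=T_x\cS\cap\bigcap_{A=1}^k
\bigl(\ker\omega^A_x+T_x(G_{\mu_A}\cdot x)\bigr).\tag{C2}\label{C2}
\end{align}

The original proof runs through statements 3.6--3.16 of \cite{MRSV}. It
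constructs a symplectic form on each of the double quotients
\[
V_A=\bigl(\ker T_xJ^A/\ker\omega^A_x\bigr)\big/
\{[\xi_M(x)]\mid\xi\in\g_{\mu_A}\},
\]
and linear maps from the tangent space of $\cS/G_\mu$ to the $V_A$ which pull
these forms back to the reduced ones. Conditions \eqref{C1} and \eqref{C2} are
then shown to mean that the maps are onto and have no common kernel.

Blacker's criterion (\cite[Theorem 3.22]{Bl}, with a misprint corrected in
\cite[Theorem 1]{GM}) says that the reduced structure is nondegenerate exactly
when $T_x(G_\mu\cdot x)$ is the intersection of the polysymplectic orthogonal and
double orthogonal of $T_x(G\cdot x)$. To recover the theorem from it, one must
still deduce this equality from \eqref{C1} and \eqref{C2}.

The work closest to ours is \cite[Section 2]{GM}. There one passes to the
symplectic space $T_xM/\ker\omega^A_x$ in order to prove the formula
$W^{\perp\perp}=W+\ker\omega^A_x$ for $\omega^A$-orthogonals. With this formula
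one computes the kernel of $\omega^A$ on the larger level set
$(J^A)^{-1}(\mu_A)$, following the presymplectic theory of \cite{EMR}. These
kernels are then compared with the common kernel on $\cS$, and Blacker's
criterion is applied. The aim of \cite{GM} was to dispense with \eqref{C1}.
However, the comparison uses an inclusion in the wrong direction, and \eqref{C2}
alone is not sufficient \cite[Section 3.2]{CLRZ}. The argument can be repaired by
restoring \eqref{C1}, and it is then the shortest earlier route to the theorem
that we know.

We share with \cite{GM} the plan of locating null vectors one form at a time. But
the symplectic quotients, the double orthogonal formula and the kernel
computation on $(J^A)^{-1}(\mu_A)$ are all replaced by one factorization of a
linear form. This factorization is the familiar duality from which double
orthogonal formulas are themselves derived. The saving comes from applying it to
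$T_xJ^A$, where it produces the required element of $\g$ at once.

\section{Polysymplectic reduction by Lagrange multipliers}\label{sec:red}

In this section $(M,\omega^1,\dots,\omega^k;\Phi,J)$ is a polysymplectic
Hamiltonian $G$-space, $\mu$ is a regular value of $J$, and $G_\mu$ acts freely
and properly on $\cS=J^{-1}(\mu)$. Thus $\cS/G_\mu$ is a manifold, and the
projection $\pi_\mu\colon\cS\to\cS/G_\mu$ is a submersion.

\subsection{The Marsden-Weinstein theorem}\label{sec:proof}

We need the Lagrange multiplier rule in its linear form.

\begin{lemma}\label{lagrange}
Let $L\colon V\to E^*$ be a linear map, and let $\alpha\in V^*$ vanish on
$\ker L$. Then $\alpha=\langle L(\cdot),\xi\rangle$ for some $\xi\in E$.
\end{lemma}

\begin{proof}
The rule $L(w)\mapsto\alpha(w)$ defines a linear form on $L(V)$. Extend it to
$E^*$, obtaining $\xi\in E^{**}=E$.
\end{proof}

\medskip
\noindent$\bullet$ {\sc Step 1.} The forms pass to the quotient, by the same
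argument as in the symplectic case \cite{MW,AM}.

\begin{prop}\label{descent}
For each $A$ there is a unique $2$-form $\omega^A_\mu$ on $\cS/G_\mu$ with
$\pi_\mu^*\omega^A_\mu=i^*\omega^A$, and it is closed.
\end{prop}

\begin{proof}
We are forced to define
\[
(\omega^A_\mu)_{\pi_\mu(x)}\bigl(T_x\pi_\mu(v),T_x\pi_\mu(w)\bigr)
=\omega^A_x(v,w),\qquad v,w\in T_x\cS .
\]
For fixed $x$, the lifts $v,w$ are determined up to vectors
$\xi_M(x)\in T_x\cS$ with $\xi\in\g_\mu$, and these contribute nothing by
\eqref{orth}. At another point $\Phi_g(x)$ of the fibre, $g\in G_\mu$, the lifts
$T_x\Phi_g(v)$, $T_x\Phi_g(w)$ give the same value, since
$\Phi_g^*\omega^A=\omega^A$. So $\omega^A_\mu$ is well defined. On the domain of a
local section $s$ of $\pi_\mu$ it equals $s^*i^*\omega^A$, hence it is smooth and
closed.
\end{proof}

\medskip
\noindent$\bullet$ {\sc Step 2.} We find the null vectors of each
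$i^*\omega^A$.

\begin{prop}\label{null}
Suppose that \eqref{C1} holds at $x\in\cS$, and fix $A$. If $v\in T_x\cS$ and
$\omega^A_x(v,T_x\cS)=0$, then $v\in\ker\omega^A_x+T_x(G_{\mu_A}\cdot x)$.
\end{prop}

\begin{proof}
The linear form $\omega^A_x(v,\cdot)$ vanishes on the three summands in
\eqref{C1}: on the first by hypothesis, on the second by definition of the
kernel, and on the third by \eqref{orth}, because $v\in T_x\cS$. So it vanishes
on $\ker T_xJ^A$. By Lemma \ref{lagrange} and \eqref{mom}, there is $\xi\in\g$
with
\[
\omega^A_x(v,\cdot)=\langle T_xJ^A(\cdot),\xi\rangle=\omega^A_x(\xi_M(x),\cdot),
\]
that is, $v-\xi_M(x)\in\ker\omega^A_x$. By \eqref{mom} again, $T_xJ^A$ vanishes
on $\ker\omega^A_x$. Hence $T_xJ^A(\xi_M(x))=T_xJ^A(v)=0$, and
$\xi\in\g_{\mu_A}$ by \eqref{iso}.
\end{proof}

The two steps together give the reduction theorem.

\begin{theorem}[Marrero, Rom\'an-Roy, Salgado and Vilari\~no]\label{main}
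Let $(M,\omega^1,\dots,\omega^k;\Phi,J)$ be a polysymplectic Hamiltonian
$G$-space and $\mu$ a regular value of $J$. Suppose that the action of $G_\mu$ on
$J^{-1}(\mu)$ is free and proper, and that \eqref{C1} and \eqref{C2} hold at all
points of $J^{-1}(\mu)$. Then $J^{-1}(\mu)/G_\mu$ is a smooth manifold, and it
carries exactly one polysymplectic structure
$(\omega^1_\mu,\dots,\omega^k_\mu)$ such that
\[
\pi_\mu^*\omega^A_\mu=i^*\omega^A,\qquad A=1,\dots,k .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{descent}, only nondegeneracy remains. Let $v\in T_x\cS$ be
such that $T_x\pi_\mu(v)$ lies in the kernel of every $\omega^A_\mu$. Then
$\omega^A_x(v,T_x\cS)=0$ for every $A$, so $v$ belongs to the right-hand side of
\eqref{C2} by Proposition \ref{null}. Therefore $v\in T_x(G_\mu\cdot x)$ and
$T_x\pi_\mu(v)=0$.
\end{proof}

\begin{remark}
The proof does not require $G_\mu$ to be connected or the $\omega^A$ to have
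constant rank. Regularity of $\mu$ serves only to make $\cS$ a submanifold with
$T_x\cS=\ker T_xJ$. Thus the extension to weakly regular values, considered in
\cite{LRVZ,CLRZ}, is obtained with no change.
\end{remark}

\subsection{The meaning of the two conditions}

The proof of Theorem \ref{main} is complete. We now ask what the multiplier rule
gives when \eqref{C1} and \eqref{C2} are not assumed.

Call $v\in T_x\cS$ \emph{characteristic} if $\omega^A_x(v,T_x\cS)=0$ for all $A$.
For such a vector, each $\omega^A_x(v,\cdot)$ vanishes on $\ker T_xJ$. Lemma
\ref{lagrange}, with $L=T_xJ$ and $E=\g^k$, gives elements $\xi^A_B\in\g$ such
that
\begin{equation}\label{matrix}
\omega^A_x(v,\cdot)=\sum_{B=1}^k\langle T_xJ^B(\cdot),\xi^A_B\rangle,
\qquad A=1,\dots,k .
\end{equation}
They are unique because $T_xJ$ is onto. We call $(\xi^A_B)$ the \emph{multiplier
matrix} of $v$, and we say that it is \emph{scalar} if $\xi^A_B=\delta^A_B\,\xi$
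for some $\xi\in\g$. In these terms the criterion recalled in Subsection
\ref{sec:earlier} takes the following form (compare also
\cite[Proposition 4.3]{Ma}).

\begin{prop}\label{scalar}
The forms $\omega^1_\mu,\dots,\omega^k_\mu$ of Proposition \ref{descent} are a
polysymplectic structure if and only if every characteristic vector has a scalar
multiplier matrix.
\end{prop}

\begin{proof}
The common kernel of the $\omega^A_\mu$ consists of the projections of the
characteristic vectors. So it suffices to show that a characteristic vector $v$
lies in $T_x(G_\mu\cdot x)$ exactly when its matrix is scalar. By \eqref{mom} and
uniqueness, the matrix equals $(\delta^A_B\,\xi)$ if and only if
$v-\xi_M(x)\in\bigcap_A\ker\omega^A_x$, that is, $v=\xi_M(x)$. In that case
$\xi\in\g_\mu$ by \eqref{iso}, since $v\in T_x\cS$.
\end{proof}

The proof in Subsection \ref{sec:proof} can now be read as follows: \eqref{C1}
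makes every multiplier matrix diagonal, and \eqref{C2} makes every diagonal
multiplier matrix scalar.

\subsection{Examples}

\subsubsection{Two degenerate quotients}

Neither condition can be dropped, as is known from \cite[Section 2.2]{MRSV} and
\cite[Section 3.2]{CLRZ}. The multiplier matrices display the two failures. Let
$M=\R^4$, with coordinates $(q^1,q^2,p_1,p_2)$, and let $G=\R$ act by
translations. In both cases below $J=(p_1,p_2)$ and the quotient is a line, so
the reduced forms vanish.

\begin{enumerate}
\item Take $\omega^1=dq^1\wedge dp_1$, $\omega^2=dq^2\wedge dp_2$ and the
generator $\partial_{q^1}+\partial_{q^2}$. This is an instance of the
counterexample of \cite{MRSV}. Here $\ker T_xJ^A=T_x\cS+\ker\omega^A_x$, so
\eqref{C1} holds. The matrix of $\partial_{q^1}$ is
$\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$, which is diagonal
but not scalar.

\item Take $\omega^1=dq^1\wedge dp_1+dq^2\wedge dp_2$,
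$\omega^2=dq^1\wedge dp_2+dq^2\wedge dp_1$ and the generator $\partial_{q^1}$.
Both forms are symplectic and $G$ is abelian, so \eqref{C2} holds. The matrix of
$\partial_{q^2}$ is
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, which is not
diagonal.
\end{enumerate}

\subsubsection{Cotangent bundles of $k^1$-covelocities}

We recover the main application of the theorem in \cite[Section 3.3.2]{MRSV}. Let
$M=(T^1_k)^*Q$ be the Whitney sum of $k$ copies of $T^*Q$, with
$\omega^A=\sum_jdq^j\wedge dp^A_j$. An action of $G$ on $Q$ lifts to $M$ and makes
it a polysymplectic Hamiltonian $G$-space, with
\[
\langle J^A(\alpha^1_q,\dots,\alpha^k_q),\xi\rangle=\alpha^A_q(\xi_Q(q)).
\]
Assume that $\xi\mapsto\xi_Q(q)$ is injective for every $q\in Q$.

A vertical vector at a point $x$ over $q$ is a $k$-tuple
$\beta=(\beta^1,\dots,\beta^k)$ of covectors at $q$. If $v\in T_xM$ projects to
$u\in T_qQ$, then
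\[
\omega^A_x(v,\beta)=\beta^A(u),\qquad
\langle T_xJ^B(\beta),\xi\rangle=\beta^B(\xi_Q(q)).
\]
The second formula shows that $J$ is a submersion. If $v$ is characteristic,
evaluating \eqref{matrix} on all $\beta$ gives
\[
(\xi^A_B)_Q(q)=\delta^A_B\,u ,
\]
so its matrix is scalar by injectivity. By Proposition \ref{scalar},
$J^{-1}(\mu)/G_\mu$ is polysymplectic whenever $G_\mu$ acts freely and properly
on $J^{-1}(\mu)$.

\section{Conclusions and future work}

We have proved the reduction theorem of \cite{MRSV} from the defining properties
of the momentum map, the standard facts on level sets and group actions, and the
linear multiplier rule. Each of the two conditions is used exactly once. The same
rule, applied to the whole momentum map, gives a test for nondegeneracy which
settles the case of $(T^1_k)^*Q$ without checking either condition.

Conditions of a similar kind appear in polycosymplectic and $k$-contact reduction
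\cite{LRVZ,LRVZ2}. It would be natural to try multipliers there as well; we have
not done so here.

\begin{thebibliography}{99}

\bibitem{AM}
R. Abraham and J.E. Marsden, \emph{Foundations of Mechanics}, 2nd ed.,
Benjamin/Cummings, Reading, 1978.

\bibitem{Bl}
C. Blacker, Polysymplectic reduction and the moduli space of flat connections,
\emph{J. Phys. A: Math. Theor.} {\bf 52} (2019) 335201; arXiv:1810.04924.

\bibitem{CDGM}
S. Capriotti, V.A. D\'{\i}az, E. Garc\'{\i}a-Tora\~no Andr\'es and T. Mestdag,
Cotangent bundle reduction and Routh reduction for polysymplectic manifolds,
arXiv:2205.00309.

\bibitem{CLRZ}
L. Colombo, J. de Lucas, X. Rivas and B.M. Zawora, An energy-momentum method for
ordinary differential equations with an underlying $k$-polysymplectic manifold,
arXiv:2311.15035.

\bibitem{EMR}
A. Echeverr\'{\i}a-Enr\'{\i}quez, M.C. Mu\~noz-Lecanda and N. Rom\'an-Roy,
Reduction of presymplectic manifolds with symmetry,
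\emph{Rev. Math. Phys.} {\bf 11} (1999) 1209--1247.

\bibitem{GM}
E. Garc\'{\i}a-Tora\~no Andr\'es and T. Mestdag, Conditions for symmetry
reduction of polysymplectic and polycosymplectic structures,
\emph{J. Phys. A: Math. Theor.} {\bf 56} (2023) 335202. Cited with the numbering
of arXiv:2303.16037.

\bibitem{Gu}
C. G\"unther, The polysymplectic Hamiltonian formalism in field theory and
calculus of variations I: the local case,
\emph{J. Differential Geom.} {\bf 25} (1987) 23--53.

\bibitem{Lee}
J.M. Lee, \emph{Introduction to Smooth Manifolds}, 2nd ed., Springer, New York,
2013.

\bibitem{LRVZ}
J. de Lucas, X. Rivas, S. Vilari\~no and B.M. Zawora, On $k$-polycosymplectic
Marsden--Weinstein reductions, \emph{J. Geom. Phys.} {\bf 191} (2023) 104899;
arXiv:2302.09037.

\bibitem{LRVZ2}
J. de Lucas, X. Rivas, S. Vilari\~no and B.M. Zawora, Marsden--Meyer--Weinstein
reduction for $k$-contact field theories, arXiv:2505.05462.

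\bibitem{MRSV}
J.C. Marrero, N. Rom\'an-Roy, M. Salgado and S. Vilari\~no, Reduction of
polysymplectic manifolds, \emph{J. Phys. A: Math. Theor.} {\bf 48} (2015) 055206;
arXiv:1306.0337.

\bibitem{MW}
J.E. Marsden and A. Weinstein, Reduction of symplectic manifolds with symmetry,
\emph{Rep. Math. Phys.} {\bf 5} (1974) 121--130.

\bibitem{Ma}
N. Mart\'{\i}nez Alba, Poly-symplectic groupoids and poly-Poisson structures,
arXiv:1409.0695.

\bibitem{Me}
K.R. Meyer, Symmetries and integrals in mechanics, in \emph{Dynamical Systems}
(M.M. Peixoto, ed.), Academic Press, New York, 1973, 259--272.

\bibitem{MRS}
F. Munteanu, A.M. Rey and M. Salgado, The G\"unther's formalism in classical
field theory: momentum map and reduction,
\emph{J. Math. Phys.} {\bf 45} (2004) 1730--1751.

\end{thebibliography}

\end{document}
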